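# Dispersion Relations and Pole-Skipping of Holographic Charmonium in a Plasma with Vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic studies of charmonium usually represent a rotating plasma by a boosted black brane, or by a static brane in rotating coordinates. Neither plasma has vorticity. We treat a rigidly rotating plasma exactly in its local velocity and to first order in its vorticity $\boldsymbol\varpi$ and acceleration. We obtain the full spin structure of the retarded current correlator in closed form, for any dilaton profile, frequency and momentum. A transverse quasinormal mode of helicity $\lambda$ is shifted by $\lambda\,(\boldsymbol\varpi\cdot\hat{\mathbf q})(1-\partial\omega_T^2/\partial q^2)$, which splits both its mass and its width. The longitudinal modes and the diffusion constant are not shifted. Transverse pole-skipping points of every order move off the Matsubara frequencies at fixed invariant mass. We also derive the spin density matrix of the $J/\psi$, and check the helicity shift against the equal-spin Kerr–AdS$_5$ black hole.

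## I. Introduction

Quarkonium states survive into the quark-gluon plasma, so their masses, widths and spin states carry information about the medium. In non-central collisions the medium rotates, with angular velocities of tens of MeV [1]. Rotation has two local effects on a meson. The surrounding fluid moves, and it also spins. Only the second effect can distinguish the two helicities.

The bottom-up model of Refs. [2] describes heavy vector mesons as quasinormal modes of a black brane. Ferreira [3] extended it to a rotating plasma at nonzero momentum, and computed the dispersion relations, the diffusion constant, the first pole-skipping points and the spin alignment, the last following Ref. [4]. That background is locally a uniformly boosted brane, so it describes only the first effect.

More recent treatments also leave out the second. Wang and Zhang [5] use the planar limit of the Myers–Perry black hole, which is again a boost, and caution that their results are not effects of local vorticity. Sheng, Chen, Hou and Ren [6] write the static brane in rotating coordinates and find the shift $-\Omega J_z$, but their plasma is at rest in an inertial frame. In Ref. [7] the angular velocity enters through a gauge field and a static anisotropic metric.

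The methods for including gradients are known. The fluid/gravity metric [8] was used by Mamo and Yee for the shear correction to photon emission [9], and by Li and Lin for the polarization of a holographic baryon [10]. Dong and Lin computed the vortical correction to dilepton production at weak coupling [11]. To our knowledge, the correction to the holographic vector correlator from vorticity and acceleration has not been obtained.

Here we expand in the angular velocity $\Omega$ at fixed rotation speed $\bar\Omega=\Omega l$, where $l$ is the distance from the axis. The background of Ref. [3] is the zeroth order. We compute the entire first order, for every $\bar\Omega<1$. The result, Eqs. (22) and (23), involves only solutions of the static problem.

Section II sets up the model, and Sec. III derives the Green's function. Quasinormal modes are treated in Sec. IV, pole-skipping in Sec. V and spin observables in Sec. VI. Section VII contains our conclusions.

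## II. Holographic model for heavy vector mesons

### A. Heavy vector mesons in a static plasma

With unit AdS radius, the action and the static background are

$$
I=-\frac{1}{4g_5^2}\int d^5x\sqrt{-g}\,e^{-\phi}F_{MN}F^{MN},\qquad
ds^2=\frac{1}{z^2}\Big(-f\,dt^2+d\mathbf x^2+\frac{dz^2}{f}\Big), \tag{1}
$$

where $F=dV$, $f=1-z^4/z_h^4$ and $T=1/\pi z_h$. Charmonium is described by $\phi=c^2z^2+Mz+\tanh(1/Mz-c/\sqrt\Gamma)$ [2]. We only need $\phi$ to be smooth on $[0,z_h]$, and we write $w=e^{-\phi}/(g_5^2z)$.

Consider a mode $e^{-i\omega t+i\mathbf q\cdot\mathbf x}$ in the gauge $V_t=0$. Its transverse and longitudinal components $E_\alpha$, $\alpha=T,L$, and their radial momenta $P_\alpha$ satisfy

$$
E_\alpha'=p_\alpha P_\alpha,\qquad P_\alpha'=-r_\alpha E_\alpha, \tag{2}
$$

$$
p_T=\frac1{wf},\qquad p_L=p_T-\frac{q^2}{w\omega^2},\qquad r_L=\frac{w\omega^2}{f},\qquad r_T=r_L-wq^2. \tag{3}
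$$

Eliminating $P_\alpha$ gives the two equations of Ref. [3], with $\omega$ and $q$ measured in the rest frame of the fluid.

We take ingoing solutions with $E_\alpha=1$ at a cutoff $z=\epsilon\to0$. All radial integrals run from $\epsilon$ to $z_h$. We work at $\mathrm{Im}\,\omega>0$, where these solutions vanish at the horizon, and continue analytically at the end.

The ratio $g_\alpha=P_\alpha/E_\alpha$ obeys the flow equation [12]

$$
g_\alpha'+p_\alpha g_\alpha^2+r_\alpha=0. \tag{4}
$$

Varying this equation and multiplying by $E_\alpha^2$ gives

$$
\delta g_\alpha(\epsilon)=\int dz\,\big(P_\alpha^2\,\delta p_\alpha+E_\alpha^2\,\delta r_\alpha\big). \tag{5}
$$

The static correlators are

$$
\Pi_T=g_T(\epsilon),\qquad \Pi_L=\frac{m^2}{\omega^2}\,g_L(\epsilon),\qquad m^2=\omega^2-q^2, \tag{6}
$$

and the spectral functions are $\rho_\alpha=\mathrm{Im}\,\Pi_\alpha$. A dot denotes $\partial/\partial q^2$ at fixed $\omega$. The frequency derivative at fixed $m^2$ is $\mathcal D=\partial_\omega+2\omega\,\partial_{q^2}$.

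### B. Heavy vector mesons in a plasma with vorticity

A rigidly rotating plasma flows along the Killing vector $\xi\propto\partial_t+\Omega\,\partial_\varphi$. At distance $l$ from the $x^3$ axis, its rest-frame vorticity, acceleration and temperature are

$$
\boldsymbol\varpi=\gamma^2\Omega\,\mathbf e_3,\qquad \mathbf a=-\gamma^2\Omega\bar\Omega\,\mathbf e_r,\qquad T=\gamma T_H. \tag{7}
$$

Here $\gamma=(1-\bar\Omega^2)^{-1/2}$, and $T_H$ is the Hawking temperature. Both $\boldsymbol\varpi$ and $\mathbf a$ are of first order in $\Omega$ at fixed $\bar\Omega$.

Let $X^\mu$ be inertial coordinates in which the chosen fluid element is at rest at the origin. Normalized there,

$$
\xi=(1+\mathbf a\cdot\mathbf X)\,\partial_0+(\mathbf aX^0+\boldsymbol\varpi\times\mathbf X)\cdot\nabla .
$$

To first order, $\xi=\partial_t$ in the comoving coordinates defined by

$$
X^0=t(1+\mathbf a\cdot\mathbf x),\qquad
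\mathbf X=\mathbf x+t\,\boldsymbol\varpi\times\mathbf x+\tfrac12\mathbf a\,(t^2-\mathbf x^2)+(\mathbf a\cdot\mathbf x)\,\mathbf x. \tag{8}
$$

The Minkowski metric becomes $N^2(-e^2+d\mathbf x^2)$, with $N=1+\mathbf a\cdot\mathbf x$ and $e=dt-(\boldsymbol\varpi\times\mathbf x)\cdot d\mathbf x$. The dual background is

$$
ds^2=\frac1{z^2}\Big(-f\,e^2+d\mathbf x^2+\frac{dz^2}{f}\Big),\qquad \phi=\phi(Nz). \tag{9}
$$

This is the first-order fluid/gravity solution [8] in a Weyl frame of constant temperature. It is easy to see that it solves Einstein's equations at this order. A correction to the Ricci tensor would be a parity-even symmetric tensor linear in the pseudovector $\boldsymbol\varpi$, and none exists.

The radial coordinate adapted to the flat boundary metric is $Nz$, which fixes the argument of the dilaton. There is no first-order ambiguity in this choice, because no scalar is linear in $\boldsymbol\varpi$ or $\mathbf a$. At $\mathbf x=0$,

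$$
\nabla w=-w\,z\phi'\,\mathbf a. \tag{10}
$$

For fields proportional to $e^{-i\omega t}$, the shift in $e$ acts as a magnetic field:

$$
\boldsymbol\pi=-i\nabla-\omega\,\boldsymbol\varpi\times\mathbf x,\qquad [\pi_i,\pi_j]=i\epsilon_{ijk}B_k,\qquad \mathbf B=2\omega\boldsymbol\varpi. \tag{11}
$$

In the gauge $V_t=0$ the Lagrangian is

$$
\frac w2\Big[\omega^2|V_z|^2+\frac{\omega^2}{f}|\mathbf V|^2-f\,|\mathbf V'-i\boldsymbol\pi V_z|^2-|\boldsymbol\pi\times\mathbf V|^2\Big].
$$

With $\mathbf P=wf(\mathbf V'-i\boldsymbol\pi V_z)$, the $V_z$ equation gives $V_z=i\boldsymbol\pi\cdot\mathbf P/(w\omega^2)$. The remaining equations are $\mathbf V'=\hat p\,\mathbf P$ and $\mathbf P'=-\hat r\,\mathbf V$, where

$$
\hat p_{ij}=p_T\delta_{ij}-\pi_i\frac1{w\omega^2}\pi_j,\qquad
\hat r_{ij}=(r_L-\pi_kw\pi_k)\,\delta_{ij}+\pi_jw\pi_i. \tag{12}
$$

## III. Retarded Green's function

The plasma is inhomogeneous, so the local correlator is the Wigner transform

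$$
G^{\mu\nu}(X,k)=\int d^4y\,e^{-ik\cdot y}\,i\theta(y^0)\,\big\langle[J^\mu(X+\tfrac y2),J^\nu(X-\tfrac y2)]\big\rangle .
$$

We evaluate it at $X=0$, first in the comoving frame and then in the inertial frame.

### A. Comoving frame

Write $\mathbf P=\hat g\,\mathbf V$ for ingoing solutions. The operator $\hat g$ satisfies

$$
\hat g'+\hat g\,\hat p\,\hat g+\hat r=0, \tag{13}
$$

and its boundary value is the comoving correlator.

The Wigner transform of an operator is its Weyl symbol, a function of $\mathbf x$ and of the symbol $\mathbf q$ of $\boldsymbol\pi$. To first order, a product has the symbol $A_1A_2+\frac i2\{A_1,A_2\}$, with $\{x_i,q_j\}=\delta_{ij}$ and $\{q_i,q_j\}=\epsilon_{ijk}B_k$. Define

$$
\mathbf dA=\{A,\mathbf q\}=\nabla_xA+\mathbf B\times\nabla_qA .
$$

We also use the spin matrices, given by $(\mathbf S\cdot\mathbf b)\,\mathbf v=i\,\mathbf b\times\mathbf v$. Three rules follow for scalar operators.

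1. $A\pi_i=\pi_iA+i\,\mathrm d_iA$.
2. The symbol of $\pi_iA\pi_j$ is $Aq_iq_j+C_{ij}[A]$, where $C[A]=\frac i2(\mathbf q\,\mathbf dA^{\mathsf T}-\mathbf dA\,\mathbf q^{\mathsf T})-\frac12A\,\mathbf S\cdot\mathbf B$ is antisymmetric.
3. A sum of products that is unchanged on reversing the order of the factors has no first-order term.

By rule 2, $\hat r=r_T+\boldsymbol\pi w\boldsymbol\pi^{\mathsf T}-2C[w]$. Also $\hat p=p_T+\boldsymbol\pi\beta_p\boldsymbol\pi^{\mathsf T}$, with $\beta_p=(p_L-p_T)/q^2$. We look for a solution

$$
\hat g=g_T+\boldsymbol\pi\beta\boldsymbol\pi^{\mathsf T}+h,\qquad \beta=\frac{g_L-g_T}{q^2}, \tag{14}
$$

where $g_T$ and $g_L$ are computed with the local $w$, and $h$ is of first order.

In the product $\hat g\hat p\hat g$, use rule 1 to move all scalars inside the outermost pair $\boldsymbol\pi\cdots\boldsymbol\pi^{\mathsf T}$. By rule 3 the reordered terms have the static form, and they cancel in Eq. (13) by Eq. (4). The commutators leave $i(\mathbf s\,\mathbf q^{\mathsf T}-\mathbf q\,\mathbf s^{\mathsf T})$, with

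$$
\mathbf s=\beta_p\,g_L\,\mathbf dg_T+\beta\,\mathbf d(p_Tg_T).
$$

Since $p_\alpha g_\alpha=E_\alpha'/E_\alpha$, the equation for the transverse and longitudinal blocks of $h$ is

$$
(E_\alpha E_{\alpha'}h_{\alpha\alpha'})'=-E_\alpha E_{\alpha'}\,\Xi_{\alpha\alpha'},\qquad
\Xi=i(\mathbf s+\mathbf dw)\,\mathbf q^{\mathsf T}-i\,\mathbf q\,(\mathbf s+\mathbf dw)^{\mathsf T}+w\,\mathbf S\cdot\mathbf B. \tag{15}
$$

The homogeneous solution $1/(E_\alpha E_{\alpha'})$ diverges at the horizon and is excluded by the ingoing condition. Hence $h_{\alpha\alpha'}(\epsilon)=\int E_\alpha E_{\alpha'}\Xi_{\alpha\alpha'}\,dz$, which is antisymmetric.

Let $\parallel$ and $\perp$ refer to the direction $\hat{\mathbf q}$. Equation (5) gives $\dot g_T=-\int wE_T^2\,dz$, so at the boundary

$$
h_{\perp\perp}=-\dot g_T\,B_\parallel\,\mathbf S\cdot\hat{\mathbf q},\qquad
h_{\perp\parallel}=\frac iq\int dz\,E_TE_L\big[q^2(\mathbf s+\mathbf dw)+w\,\mathbf B\times\mathbf q\big]_\perp. \tag{16}
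$$

The last integrand simplifies. First,

$$
q^2\mathbf s=(p_Lg_L-p_Tg_T)\,\mathbf dg_T+(g_L-g_T)\,g_T\,\mathbf dp_T .
$$

Now apply $\mathbf d$ to the transverse equation (4), using $\mathbf dp_T=-p_T\,\mathbf dw/w$ and $\mathbf dr_T=r_T\,\mathbf dw/w-2w\,\mathbf B\times\mathbf q$. This gives

$$
E_TE_L\big[q^2(\mathbf s+\mathbf dw)+w\,\mathbf B\times\mathbf q\big]
=(E_TE_L\,\mathbf dg_T)'-wE_TE_L\,\mathbf B\times\mathbf q-\frac{\mathbf dw}{w}\,(E_TP_L)'. \tag{17}
$$

Introduce the overlaps

$$
\mathcal I=\int dz\,wE_TE_L,\qquad \mathcal K_{\alpha\alpha'}=\int dz\,(z\phi')'E_\alpha P_{\alpha'}. \tag{18}
$$

Integrating Eqs. (17) and (5) by parts, with Eq. (10), we find at the boundary

$$
h_{\perp\parallel}=-\frac iq\big[\mathbf dg_T+\mathcal I\,\mathbf B\times\mathbf q+\mathcal K_{TL}\,\mathbf a\big]_\perp,\qquad
\mathbf dg_\alpha=2\dot g_\alpha\,\mathbf B\times\mathbf q-\mathcal K_{\alpha\alpha}\,\mathbf a. \tag{19}
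$$

By rule 2, the first-order part of the comoving correlator $\hat G^{ij}$ is $h+C[\beta]$. Gauge invariance fixes its time components through the operator identity $\hat G^{it}=\hat g_{ij}\pi_j/\omega$. The first-order terms are therefore

$$
\begin{aligned}
\hat G^{\perp\perp}&=-\big(\dot g_T+\tfrac12\beta\big)B_\parallel\,\mathbf S\cdot\hat{\mathbf q},\\
\hat G^{\perp\parallel}&=-\frac iq\Big[\tfrac12\mathbf d(g_T+g_L)+\big(\mathcal I-\tfrac12\beta\big)\mathbf B\times\mathbf q+\mathcal K_{TL}\,\mathbf a\Big]_\perp,\\
\hat G^{\perp t}&=-\frac i\omega\Big[\tfrac12\mathbf dg_L+\mathcal I\,\mathbf B\times\mathbf q+\mathcal K_{TL}\,\mathbf a\Big]_\perp .
\end{aligned} \tag{20}
$$

### B. Inertial frame

The comoving frames at the two ends of the correlator differ by a small Lorentz transformation. Appendix A computes the resulting terms.

We then project on two transverse polarization vectors and on $\epsilon_L^\mu=(q,\omega\hat{\mathbf q})/m$. This gives a $3\times3$ matrix $\mathsf G$ acting on the spin of the meson. Define

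$$
\Sigma=\Pi_T+\Pi_L,\qquad \Delta=\frac{\Pi_T-\Pi_L}{q^2},\qquad
\mathcal K=\mathcal K_{TT}+\frac{m^2}{\omega^2}\,(\mathcal K_{LL}-2\mathcal K_{TL}). \tag{21}
$$

Our main result is that, through first order,

$$
\boxed{\;\mathsf G=\Pi_T\,(1-\hat{\mathbf q}\hat{\mathbf q}^{\mathsf T})+\Pi_L\,\hat{\mathbf q}\hat{\mathbf q}^{\mathsf T}+\mathbf S\cdot\mathbf b,\qquad
\mathbf b=b_1\,\varpi_\parallel\,\hat{\mathbf q}+\frac{b_2\,\boldsymbol\varpi_\perp+b_3\,\hat{\mathbf q}\times\mathbf a}{m}\;} \tag{22}
$$

with

$$
\begin{aligned}
b_1&=-\mathcal D\Pi_T+\omega\Delta,\\
b_2&=-\tfrac12\omega\,\mathcal D\Sigma-\big(\omega^2-\tfrac12q^2\big)\Delta-m^2\big(\dot\Sigma+2\mathcal I\big),\\
b_3&=-\tfrac12q\,\mathcal D\Sigma+\tfrac12\omega q\,\Delta+\frac{\omega}{2q}\,\mathcal K .
\end{aligned} \tag{23}
$$

The coefficient $b_1$ splits the helicities, and it is fixed by the static correlators alone. The coefficients $b_2$ and $b_3$ mix transverse and longitudinal states, and each needs one overlap integral. Two limits test these formulas.

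*Vacuum.* For $f=1$ one has $E_T=E_L$ and $P_T=m^2P_L/\omega^2$, and $\Pi_T=\Pi_L$ depends only on $m^2$. Then $\mathcal I=-\dot\Pi_T$ and $\mathcal K=0$. So $\mathbf b=0$ for every dilaton, as it must be when there is no plasma to rotate. The logarithmic cutoff dependence cancels from $\mathbf b$ in the same way.

*Zero momentum.* As $q\to0$ one has $\mathcal I\to-\dot\Pi_T$, $\Delta\to\dot\Pi_T-\dot\Pi_L$ and $\mathcal K=O(q^2)$. All dependence on $\hat{\mathbf q}$ drops out, leaving

$$
\mathbf b=-\tfrac12\,\mathcal D\Sigma\;\boldsymbol\varpi
=-\frac{\boldsymbol\varpi}{\omega}\int dz\,\frac{1-f}{f}\Big(w\omega^2E^2+\frac{P^2}{w}\Big). \tag{24}
$$

The second form uses Eq. (5) and $g_\alpha(\epsilon)=\int(r_\alpha E_\alpha^2-p_\alpha P_\alpha^2)\,dz$.

## IV. Quasinormal modes

As in the WKB theory of multicomponent waves [13], the local dispersion relations are the poles of the eigenvalues of $\mathsf G$. In perturbation theory, the shift of a simple pole is read off from the first-order double pole. For $\Pi_T\neq\Pi_L$, the entries $b_2$ and $b_3$ change the eigenvalues only at second order. The acceleration therefore shifts no mode at first order.

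### A. Longitudinal sector and hydrodynamic limit

The longitudinal eigenvalue is $\Pi_L$, with no first-order term. The longitudinal frequencies obtained from the boosted brane are thus correct up to $O(\Omega^2)$ at fixed $\bar\Omega$.

This includes the diffusive mode $\omega=-iDq^2$, with $D=w(z_h)\int dz/w$. For momentum along the axis, its laboratory frequency is $\omega_{\rm lab}=-iDq_3^2/\gamma$.

Vorticity does affect the conductivity. At small $\omega$ one has $E=1$ and $P=i\omega\sigma$, with $\sigma=w(z_h)$. Equation (24) then adds to the local response at $\mathbf q=0$ a Hall current

$$
\mathbf J_H=-\chi\,\boldsymbol\varpi\times\mathbf E,\qquad \chi=\int dz\,\frac{1-f}{f}\Big(w-\frac{\sigma^2}{w}\Big). \tag{25}
$$

### B. Transverse sector

The eigenvalue for helicity $\lambda=\pm1$ is $\Pi_T+\lambda\varpi_\parallel b_1$. Regard $\Pi_T$ as a function of $\omega$ and $m^2$. To first order, this eigenvalue equals

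$$
\mathsf G_\lambda=\Big(1+\frac{\lambda\varpi_\parallel\omega}{q^2}\Big)\,\Pi_T\big(\omega-\lambda\varpi_\parallel;\,m^2\big)-\frac{\lambda\varpi_\parallel\omega}{q^2}\,\Pi_L. \tag{26}
$$

Near a pole of $\Pi_T$ at which $\Pi_L$ is regular, neither the prefactor nor the last term moves the pole. The effect of vorticity is therefore the substitution

$$
\omega\;\to\;\omega-\lambda\varpi_\parallel\qquad\text{at fixed } m^2. \tag{27}
$$

Let $\omega_T(q)$ be a simple static quasinormal frequency, with mode function $\psi$. Since $\mathcal D(\omega-\omega_T)=1-\partial\omega_T^2/\partial q^2$ at the pole,

$$
\boxed{\;\omega_\lambda(\mathbf q)=\omega_T(q)+\lambda\,\varpi_\parallel\,\kappa_T,\qquad
\kappa_T=1-\frac{\partial\omega_T^2}{\partial q^2}=\frac{\int dz\,w\,(1-f)\,\psi^2/f}{\int dz\,w\,\psi^2/f}\;} \tag{28}
$$

The last form follows by comparing the double poles of $\dot g_T$ and $\partial_\omega g_T$ in Eq. (5). Its integrals are defined at the horizon by analytic continuation. The real part of $\kappa_T$ splits the masses, and its imaginary part splits the widths.

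Equation (28) has a counterpart in optics. In terms of the group and phase indices, the shift at fixed frequency is $\delta q=-\lambda\varpi_\parallel(n_g-1/n_p)$. This is the law derived by Player for light in a rotating dielectric [14]. Here it holds for every damped transverse mode of a strongly coupled plasma.

For the kinematics of Ref. [3], with laboratory momentum $q_3$ taken along the axis,

$$
\omega=\gamma\,\omega_{\rm lab},\qquad q^2=q_3^2+\gamma^2\bar\Omega^2\omega_{\rm lab}^2,\qquad \varpi_\parallel=\gamma^2\Omega\,q_3/q .
$$

Solving Eq. (28) at fixed $q_3$ shows that each transverse mode found there splits into two:

$$
\delta\omega_{\rm lab}=\lambda\,\Omega\,\frac{q_3}{q}\,\frac{\gamma^3\kappa_T}{1+\gamma^2\bar\Omega^2\kappa_T}. \tag{29}
$$

On the axis, a co-rotating observer sees the shift $-\lambda\Omega(1-\kappa_T)$. The result of Ref. [6] corresponds to $\kappa_T=0$, so $\kappa_T$ measures how strongly the plasma drags the spin of the meson.

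The coefficient can be evaluated analytically at both ends of the temperature range.

*Low temperature.* At leading order $\kappa_T=(\pi T)^4\langle z^4\rangle>0$, where the average has the vacuum weight $w\psi^2$. For $\phi=c^2z^2$ the vacuum modes are $\psi_n=x\,L_n^1(x)$, with $x=c^2z^2$ and $n=0,1,\dots$. The Laguerre recurrence gives $\langle x^2\rangle=6(n+1)^2$, so

$$
\kappa_T=6(n+1)^2\,(\pi T/c)^4. \tag{30}
$$

*High temperature.* The dilaton becomes constant, and the lowest mode at $q=0$ has $\omega=2\pi T(1-i)$ [15]. With $u=z^2/z_h^2$ and $s=(1-u)/(1+u)$, its mode function satisfies $\psi^2=u^2s^{-i}/f$. Up to a common factor,

$$
\int w\psi^2\,dz=\frac12\int_0^1ds\,s^{-1-i}\,\frac{1-s}{1+s},\qquad
\int \frac{w\psi^2}{f}\,dz=\frac18\int_0^1ds\,s^{-2-i}(1-s^2)=-\frac18 .
$$

Hence

$$
\kappa_T\big|_{q\to0}=1+4i-8\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k-i}\approx-1.16+1.09\,i. \tag{31}
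$$

The mass splitting has the opposite sign to that at low temperature. The mode whose spin is parallel to the vorticity lives longer.

*Meson at rest.* Equation (28) requires the splitting to be small compared with $|\omega_T-\omega_L|$. At $q=0$ one must use Eq. (24) instead. It gives a triplet with spacing $\frac12(\kappa_T+\kappa_L)\,\varpi$, where $\kappa_L=1-\partial\omega_L^2/\partial q^2$. For the ground state of $\phi=c^2z^2$ at low temperature, the two terms of Eq. (24) contribute in the ratio $6:2$, and the spacing is $4(\pi T/c)^4\varpi$.

Appendix B recovers the substitution (27) from an exact rotating black hole, without using Wigner transforms.

## V. Pole-skipping in the charmonium model

In the static plasma, pole-skipping occurs at $\omega=-2\pi inT$ and at momenta $q_{n,j}^2$ fixed by a near-horizon determinant [16]. For example, the first transverse point has $q_{1,1}^2=-2[1+z_h\phi'(z_h)]/z_h^2$.

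Near a generic point of this kind, $\Pi_T$ is a ratio of two functions that vanish linearly and independently. We assume that $q_{n,j}\neq0$ and that $\Pi_L$ is regular there. Multiplying by a regular factor or adding a regular term does not move such a point. Equation (26) therefore gives, for every order $n$,

$$
\omega_*=-2\pi inT+\lambda\varpi_\parallel,\qquad m_*^2=-(2\pi nT)^2-q_{n,j}^2. \tag{32}
$$

For laboratory momentum along the axis, this reads

$$
\omega_{{\rm lab}*}=-2\pi inT_H+\lambda\gamma\Omega\,\frac{q_{3*}}{q_{n,j}},\qquad
q_{3*}^2=q_{n,j}^2+(2\pi nT\bar\Omega)^2-4\pi inT\,\lambda\Omega\,\frac{q_{3*}}{q_{n,j}}. \tag{33}
$$

The terms containing $\lambda$ are to be evaluated at zeroth order. They are absent in the longitudinal sector.

Without them, Eq. (33) reproduces the terms $4\bar\Omega^2/z_h^2$, $16\bar\Omega^2/z_h^2$ and $36\bar\Omega^2/z_h^2$ of Ref. [3] and extends them to all $n$. With them, every transverse point splits by helicity.

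In particular, the finding of Ref. [3] that rotation leaves the pole-skipping frequencies unchanged holds only at zero vorticity. On the axis, $\omega_{{\rm lab}*}=-2\pi inT_H+\lambda\Omega$. What stays at the Matsubara value is the frequency conjugate to the horizon generator, which includes the spin.

## VI. Phenomenological implications

### A. Spin density matrix

Dilepton emission is governed by the Wightman function. The state is thermal with respect to $\xi$. In the comoving frame the Wightman function is therefore $2n_B(\omega)$ times the spectral matrix, where $n_B=1/(e^{\omega/T}-1)$.

The transformation of Appendix A applies unchanged, except that its frequency derivatives now also act on $n_B$. These derivatives enter Eq. (23) only through $\mathcal D$. Using $-\partial_\omega n_B/n_B=(1+n_B)/T$, we obtain the spin density matrix

$$
\varrho=\frac{\rho_T\,(1-\hat{\mathbf q}\hat{\mathbf q}^{\mathsf T})+\rho_L\,\hat{\mathbf q}\hat{\mathbf q}^{\mathsf T}+\mathbf S\cdot\boldsymbol\eta}{2\rho_T+\rho_L},\qquad
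\langle\mathbf S\rangle=\frac{2\boldsymbol\eta}{2\rho_T+\rho_L}, \tag{34}
$$

$$
\boldsymbol\eta=\mathrm{Im}\,\mathbf b+\frac{1+n_B}{T}\Big[\rho_T\,\varpi_\parallel\hat{\mathbf q}+\frac{\rho_T+\rho_L}{2m}\,\big(\omega\,\boldsymbol\varpi_\perp+\mathbf q\times\mathbf a\big)\Big]. \tag{35}
$$

The second term follows from equilibrium alone; a general treatment is given by Fang and Pu [17]. For $\rho_T=\rho_L$ it gives $\langle\mathbf S\rangle=\frac23(1+n_B)\,\boldsymbol\varpi^*/T$, where $\boldsymbol\varpi^*$ is the vorticity in the meson rest frame. At small $n_B$ this is the known statistical result [18].

The term $\mathrm{Im}\,\mathbf b$ is dynamical, and it is what the holographic calculation adds. It contains derivatives of the spectral functions, so it varies rapidly across the $J/\psi$ peak.

### B. Spin alignment

The alignment along a real unit vector $\mathbf n$ is $\rho_{00}=\mathbf n^{\mathsf T}\varrho\,\mathbf n$. The antisymmetric matrix $\mathbf S\cdot\boldsymbol\eta$ drops out, so

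$$
\rho_{00}=\frac{\rho_T+(\rho_L-\rho_T)\cos^2\Theta}{2\rho_T+\rho_L}+O(\Omega^2). \tag{36}
$$

Here $\Theta$ is the angle, in the meson rest frame, between $\mathbf n$ and the velocity of the plasma.

This is the alignment of a meson moving through a static medium [4]. Computing $\lambda_\theta=(1-3\rho_{00})/(1+\rho_{00})$ on a boosted brane, as in Refs. [3, 5], is therefore justified through first order. It also follows that $\lambda_\theta$ probes the flow velocity at this order. The vorticity appears in $\langle\mathbf S\rangle$, and hence in the lepton helicity asymmetry proposed in Ref. [11].

## VII. Conclusion and discussion

We have computed the current correlator of the holographic charmonium model in a rigidly rotating plasma, one order beyond the boosted brane and for any rotation speed. Vorticity splits the transverse modes according to Eq. (28) and their pole-skipping points according to Eq. (32). It also polarizes the meson according to Eq. (35). The longitudinal modes, the diffusion constant and the spin alignment receive no first-order correction.

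No new differential equation has to be solved. For the dilaton of Refs. [2], the splitting can be read off from the slope of the static dispersion relation. The derivation of $b_1$ and $b_2$ did not use the form of $f$ or $w$. These coefficients therefore also apply to other isotropic, parity-invariant branes with a two-derivative Maxwell probe.

The result is the first term of a gradient expansion, and we make no claim about the convergence of that expansion. The alignment produced by vorticity itself begins at second order. It requires the second-order metric and has not been computed here.

## Appendix A: Transformation to the inertial frame

The frame dual to $(e,d\mathbf x)$ is $\partial_t$ and $\partial_i+(\boldsymbol\varpi\times\mathbf x)_i\,\partial_t$. By Eq. (8), its inertial components are $N(\delta^\mu_\nu+\zeta^\mu{}_\nu)$, where

$$
\zeta^i{}_t=\zeta^t{}_i=(\boldsymbol\varpi\times\mathbf x+\mathbf a\,t)_i,\qquad
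\zeta^i{}_k=t\,\epsilon_{ijk}\varpi_j+x_ia_k-a_ix_k .
$$

Place the two currents at comoving positions $\pm y/2$. The factors of $N$ cancel at first order, and the inertial separation is still $y$. The midpoint moves by a first-order amount, which changes the correlator only at second order. Only the rotation of the indices remains:

$$
\delta G^{\mu\nu}=\tfrac12\big(\zeta^\mu{}_\rho\,G_0^{\rho\nu}-\zeta^\nu{}_\rho\,G_0^{\rho\mu}\big),\qquad t\to-i\partial_\omega,\quad \mathbf x\to i\nabla_q. \tag{A1}
$$

The zeroth-order components are

$$
G_0^{ij}=g_T\delta_{ij}+\beta q_iq_j,\qquad G_0^{it}=q_i\,g_L/\omega,\qquad G_0^{tt}=q^2g_L/\omega^2 .
$$

With $\tilde g=g_L+q^2\dot g_L$, differentiation gives

$$
\begin{aligned}
\delta G^{\perp\perp}&=\Big(\frac{g_L}{\omega}-\partial_\omega g_T\Big)\varpi_\parallel\,\mathbf S\cdot\hat{\mathbf q},\\
\delta G^{\perp\parallel}&=i\,\boldsymbol\varpi\times\hat{\mathbf q}\,\Big[\frac{\tilde g}{\omega}-\frac12\partial_\omega(g_T+g_L)\Big]
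-\frac{iq}{2}\,\mathbf a_\perp\Big[\partial_\omega\frac{g_L}{\omega}+2\dot g_T+2\dot g_L+\beta\Big],\\
\delta G^{\perp t}&=i\,\boldsymbol\varpi\times\mathbf q\,\Big[\frac{\tilde g}{\omega^2}-\frac12\partial_\omega\frac{g_L}{\omega}-\dot g_T+\frac\beta2\Big]
+\frac i2\,\mathbf a_\perp\Big[\partial_\omega g_T-q^2\partial_\omega\frac{g_L}{\omega^2}-\frac{2\tilde g}{\omega}\Big].
\end{aligned} \tag{A2}
$$

The full first-order correlator is the sum of Eqs. (20) and (A2). It is antisymmetric, so its $LL$ entry vanishes. Its transverse block gives

$$
b_1=-2\omega\dot g_T-\omega\beta+\frac{g_L}{\omega}-\partial_\omega g_T. \tag{A3}
$$

The mixed entry is

$$
\frac{\omega G^{\perp\parallel}-qG^{\perp t}}{m}=\frac im\big(b_2\,\boldsymbol\varpi\times\hat{\mathbf q}+b_3\,\mathbf a_\perp\big),
$$

with

$$
\begin{aligned}
b_2={}&-\omega^2(2\dot g_T-\beta)-2m^2(\dot g_L+\mathcal I)+\frac{m^2}{\omega^2}\tilde g-\frac\omega2\partial_\omega(g_T+g_L)+\frac{q^2}{2}\partial_\omega\frac{g_L}{\omega}+q^2\Big(\dot g_T-\frac\beta2\Big),\\
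b_3={}&\frac{\omega}{2q}\mathcal K-\frac q2\Big[\omega\,\partial_\omega\frac{g_L}{\omega}+2\omega(\dot g_T+\dot g_L)+\omega\beta+\partial_\omega g_T-q^2\partial_\omega\frac{g_L}{\omega^2}-\frac{2\tilde g}{\omega}\Big].
\end{aligned} \tag{A4}
$$

Substituting $g_T=\Pi_T$, $g_L=\omega^2\Pi_L/m^2$ and $\beta=\Pi_L/m^2-\Delta$ yields Eq. (23).

## Appendix B: Comparison with the Kerr–AdS$_5$ black hole

The equal-spin solution is [19]

$$
ds^2=-\frac{r^2U}{H^2}\,dt^2+\frac{dr^2}{U}+H^2(\vartheta-W\,dt)^2+r^2ds^2_{\mathbb{CP}^1},
$$

$$
H^2=r^2+\frac{2\mu v^2}{r^2},\qquad W=\frac{2\mu v}{r^2H^2},\qquad U=1+r^2-\frac{2\mu(1-v^2)}{r^2}+\frac{2\mu v^2}{r^4}.
$$

Here $\vartheta$ is the Hopf one-form of the sphere $|Z_1|^2+|Z_2|^2=1$, and we take the dilaton to depend only on $r$. On a boundary sphere of radius $R$, the plasma flows along the Hopf fibres with speed $v$. It has no acceleration, and its vorticity is $\varpi=\gamma v/R$ along the flow, where now $\gamma=(1-v^2)^{-1/2}$.

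Take $V=E(r)\,e^{-i\omega t}\,Y$, with $Y=Z_1^{\nu-2}(Z_1dZ_2-Z_2dZ_1)$. The form $Y$ is horizontal and is an eigenform of the Hodge star on $\mathbb{CP}^1$. It satisfies $dY=i\nu\,\vartheta\wedge Y$ and $d\vartheta\wedge Y=0$. It therefore decouples, as is known for modes of this type without a dilaton [20]:

$$
\partial_r\big(re^{-\phi}U\,\partial_rE\big)+re^{-\phi}\Big[\frac{H^2(\omega-\nu W)^2}{r^2U}-\frac{\nu^2}{H^2}\Big]E=0 .
$$

Set $r=R/z$, $\nu=Rk$ and $2\mu=\gamma^2R^4/z_h^4$, and rescale $\omega\to R\omega$. The equation becomes, exactly,

$$
(w\tilde fE')'+\frac{w}{\tilde f}\Big[\omega^2-k^2\Big(1+\frac{z^2}{R^2}\Big)+\frac{z^4}{z_h^4}\,\gamma^2(k-v\omega)^2\Big]E=0, \tag{B1}
$$

where $\tilde f=f+(z^2/R^2)(1+\gamma^2v^2z^4/z_h^4)$. Up to $O(R^{-2})$, this is the static transverse equation with frequency $\gamma(\omega-vk)$ and invariant mass $m^2=\omega^2-k^2$.

It remains to identify the local quantum numbers of the mode. At large $\nu$ it is concentrated on the circle $Z_2=0$, where $Y\simeq Z_1^{\nu-1}dZ_2$. It therefore has spin $+1$ along the vorticity and momentum $k-1/R$ along the flow. Its frequency in the rest frame of the fluid is

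$$
\gamma\big[\omega-v(k-1/R)\big]=\gamma(\omega-vk)+\varpi .
$$

Its total squared momentum is the Laplacian eigenvalue $k^2+O(R^{-2})$. Equation (B1) is thus the static equation with the local frequency lowered by $\varpi$ at fixed $m^2$. This is the substitution (27), for every $v<1$.
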